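\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Heis}{\mathcal{B}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\uq}{U_q}
\newcommand{\uqp}{U'_q}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\spfh}{\widehat{\mathfrak{sp}}_4}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Level $1$ modules for $\uq(\spfh)$ by restriction]
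{Level $1$ irreducible modules for $\uq(\spfh)$\\
by restriction to two copies of quantum affine $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Feigin, Hong, and Miwa realized the level $1$ irreducible highest weight
modules of $\uq(\spfh)$ by means of level $2$ intertwiners of $\uq(\slth)$
and one extra boson. We give a short proof of their theorem by restricting
the abstract irreducible module to the subalgebras of the short and the
long simple root. No defining relation of $\uq(\spfh)$ has to be verified.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper gives a short proof of a theorem of Feigin, Hong, and
Miwa~\cite{FHM}. The theorem realizes each level $1$ irreducible highest
weight module $L(\La_j)$ of $\uq(\spfh)$ on a space $\calV(j)$, whose
summands are tensor products of a level $2$ module of $\uq(\slth)$ and a
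Fock space. The currents of the short simple root act through
$\uq(\slth)$. Those of the long simple root act by operators $Y^\pm(z)$
made from intertwiners of types I and II. The full statement is
Theorem~\ref{thm:main}.

The original proof starts from $\calV(j)$. It shows that this space is
irreducible, checks the Drinfeld relations one at a time, including a long
calculation for the quartic Serre relation, and finds the highest weight
vectors by writing $e_0$ in Drinfeld generators.

We start instead from $L(\La_j)$, where these properties hold by
definition, and show that it has the required shape. The point is that
$L(\La_j)$ has level $1$ for the copy of $U_{q^2}(\slth)$ attached to the
long root. Hence the long root currents are exponentials of bosons times
$\tau^{\mp1}$ and a power of $z$, for a single invertible operator $\tau$.
The relation $[X_2^\pm(z),X_1^\mp(w)]=0$ forces $\tau$ to shift the modes
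of the short root currents. The highest weight vector generates one summand
of $\calV(j)$, and the powers of $\tau$ produce the others.

We rely on the Drinfeld realization, on the standard theory of integrable
highest weight modules, and on the rank one case of the Frenkel--Jing
construction~\cite{FJ}. No result of~\cite{FHM} is assumed. In particular,
we also prove the formulas for the intertwiners, at every level.

The spaces and operators below are those of~\cite{FHM}, and
Lemma~\ref{lem:exch} is a standard calculation also made there. The case
$q=1$, including the automorphism $\theta$ of Section~\ref{sec:3}, was
described by Feigin and Miwa~\cite{FM}. Studying a given module by removing
the bosonic exponentials from its currents is the idea of the $Z$-algebras
of Lepowsky, Wilson, and Primc~\cite{LW,LP}; see~\cite{J} for the quantum
version. The exponential form of the long root currents is also visible in
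the free field realizations of Bernard~\cite{Br} in type $B$ and of Jing,
Koyama, and Misra~\cite{JKM} in type $C$. These again rest on a
verification of the relations, and we do not use them. General methods
for shortening the check of Serre relations are known~\cite{Da,GTL}.
Applied to~\cite{FHM}, they would still leave the other relations, the
irreducibility, and the highest weight vectors to be dealt with.

Section~\ref{sec:2} fixes notation and states the results we quote.
Section~\ref{sec:3} treats the intertwiners, and Section~\ref{sec:4}
defines $\calV(j)$ and records three identities that hold on it.
In Section~\ref{sec:5} we find the same identities on $L(\La_j)$, and in
Section~\ref{sec:6} we deduce the theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum affine algebras and integrable modules}\label{sec:2}

Our conventions agree with~\cite{FHM}. The ground field is $\C(q)$, with
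$q^{1/2}$ adjoined when $\uq(\slth)$ acts at an odd level.

\subsection{Drinfeld generators}

Let $I=\{1\}$ for $\slth$ and $I=\{1,2\}$ for $\spfh$. Put
\begin{equation*}
a_{11}=a_{22}=2,\quad a_{12}=-2,\quad a_{21}=-1,\qquad q_1=q,\quad q_2=q^2,
\end{equation*}
and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$, $[n]=[n]_1$. Thus
$[2][n]_2=[2n]$.

Either algebra $\uq$ has Chevalley generators $e_i,f_i,t_i^{\pm1}$
($i\in I\cup\{0\}$) and $q^{\pm d}$. By~\cite{Dr,Be} it also has a
presentation with generators $x_i^\pm(k)$ ($k\in\Z$), $a_i(k)$ ($k\neq0$),
$K_i^{\pm1}$ for $i\in I$, together with $q^{\pm d}$ and central elements
$\gamma^{\pm1/2}$. The $K_i$ commute with one another, with the $a_j(k)$
and with $q^d$, and conjugation by $q^d$ multiplies $x_i^\pm(k)$ and
$a_i(k)$ by $q^k$. With $X_i^\pm(z)=\sum_k x_i^\pm(k)z^{-k-1}$ and
$\delta(z)=\sum_{k\in\Z}z^k$, the other relations are
{\allowdisplaybreaks
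\begin{align}
&[a_i(k),a_j(l)]=\delta_{k+l,0}\frac{[a_{ij}k]_i}{k}\,
  \frac{\gamma^k-\gamma^{-k}}{q_j-q_j^{-1}},\label{eq:aa}\\
&[a_i(k),X_j^\pm(z)]=\pm\frac{[a_{ij}k]_i}{k}\gamma^{\mp|k|/2}z^kX_j^\pm(z),
  \label{eq:aX}\\
&K_iX_j^\pm(z)K_i^{-1}=q_i^{\pm a_{ij}}X_j^\pm(z),\label{eq:KX}\\
&(z-q_i^{\pm a_{ij}}w)X_i^\pm(z)X_j^\pm(w)
  +(w-q_i^{\pm a_{ij}}z)X_j^\pm(w)X_i^\pm(z)=0,\label{eq:XX}\\
&[X_i^+(z),X_j^-(w)]=\delta_{ij}\,
  \frac{\delta(z/\gamma w)H_i^+(z)-\delta(\gamma z/w)H_i^-(z)}
       {(q_i-q_i^{-1})zw},\label{eq:XY}
\end{align}}%
where
\begin{equation*}
H_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})
\sum_{k>0}a_i(\pm k)\gamma^{k/2}z^{\mp k}\Big),
\end{equation*}
and, for $\spfh$ only, the Serre relations between $X_1^\pm$ and $X_2^\pm$,
whose form we shall not need. Omitting $q^{\pm d}$ gives the subalgebra
$\uqp$.

For $i\in I$ we have $e_i=x_i^+(0)$, $f_i=x_i^-(0)$ and
$t_i=K_i=q_i^{h_i}$. The weight of $x_i^\pm(k)$ is the real root
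$\pm\alpha_i+k\delta$. For $\slth$ we drop the index $1$ from the Drinfeld
generators, and
\begin{equation*}
t_0=\gamma K^{-1},\qquad e_0t_0^{-1}=x^-(1),\qquad t_0f_0=x^+(-1).
\end{equation*}
The element $\gamma^{1/2}$ acts as $q^{\ell/2}$ at level $\ell$ for
$\slth$, and as $q$ at level $1$ for $\spfh$.

\subsection{Integrable modules}

All $\uq$-modules are direct sums of weight spaces with integral weights,
so $h_i$ and $d$ act on them. Eigenvalues of $d$ are called degrees. Call a
module \emph{bounded} if its component of each degree is finite dimensional
and the components of positive degree vanish.

The irreducible module with dominant integral highest weight $\la$ is
written $V(\la)$ for $\slth$ and $L(\la)$ for $\spfh$. Its highest weight
vector $v_\la$ is given degree $0$. This module is bounded, and its set of
weights is invariant under the Weyl group~\cite{Lu}. It stays irreducible
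over $\uqp$, because a nonzero $\uqp$-submodule contains a nonzero vector
killed by all $e_i$, and every such vector is a multiple of $v_\la$.

We quote two classical results on $\uq(\slth)$. They are valid over any
extension of $\Q(q^{1/2})$, so we may also use them with $q^2$ in place
of~$q$.

\begin{prop}[{\cite[\S6.2]{Lu}}]\label{pr:cr}
A bounded $\uq(\slth)$-module of level $\ell$ on which all $e_i$ and $f_i$
are locally nilpotent is a direct sum of modules $V(\la)$, up to shifts of
degree, with $\la$ dominant integral of level $\ell$.
\end{prop}

\begin{prop}[\cite{FJ}]\label{pr:FJ}
Each of $V(\La_0)$ and $V(\La_1)$ carries an invertible operator $\tau$
that commutes with all $a(k)$ and satisfies
\begin{equation*}
X^\pm(z)=\exp\Big(\pm\sum_{k>0}\frac{q^{\mp k/2}}{[k]}a(-k)z^k\Big)
\exp\Big(\mp\sum_{k>0}\frac{q^{\mp k/2}}{[k]}a(k)z^{-k}\Big)\,
\tau^{\mp1}z^{\pm h_1}.
\end{equation*}
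\end{prop}

The second result is stated in the present conventions in
\cite[\S2]{JMMN}, where $\tau$ is the lattice translation $e^{-\alpha}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extremal components of intertwiners}\label{sec:3}

This section concerns $\uq(\slth)$ at a level $\ell\geq1$. Let $\la$ be
dominant integral of level $\ell$, and let $\sigma$ exchange $\La_0$ and
$\La_1$.

\subsection{The operator $D$}

There is an automorphism $\theta$ of $\uqp(\slth)$ fixing $\gamma^{1/2}$,
with
\begin{equation*}
\theta(a(k))=a(k),\qquad \theta(K)=\gamma^{-1}K,\qquad
\theta(X^\pm(z))=-z^{\mp1}X^\pm(z).
\end{equation*}
Indeed, \eqref{eq:aa}--\eqref{eq:XX} are visibly preserved. The left side
of~\eqref{eq:XY} is multiplied by $w/z$, which acts as $\gamma^{-1}$ on the
first delta function and as $\gamma$ on the second.

\begin{lem}\label{lem:D}
There is a linear bijection $D:V(\la)\to V(\sigma\la)$, unique up to a
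scalar, such that $DyD^{-1}=\theta(y)$ for all $y\in\uqp(\slth)$. It
satisfies
\begin{equation}\label{eq:Dd}
D^{-1}dD=d-\thalf\big(h_1+\la(h_1)\big).
\end{equation}
\end{lem}
\begin{proof}
Put $m=\la(h_1)$. Let $y\in\uqp(\slth)$ act on $V(\la)$ as
$\theta^{-1}(y)$, and let $d$ act as $d-\half(h_1+m)$. Then $K$ acts as
$\gamma K$, and $x^\pm(k)$ acts as $-x^\pm(k\pm1)$, which has degree $k$ in
the new grading. So we obtain an irreducible $\uq(\slth)$-module.

In the old action, the nonzero vector $f_1^mv_\la$ has degree $0$ and
$h_1$-weight $-m$, and is killed by $x^+(1)$ and $x^-(0)$. In the new
action it therefore has degree $0$ and $h_1$-weight $\ell-m$, and is killed
by $e_1$ and $e_0$. Thus the new module is isomorphic to $V(\sigma\la)$,
and we take $D$ to be an isomorphism. It is unique up to a scalar, since a
$\uqp(\slth)$-endomorphism of $V(\la)$ preserves the line of $v_\la$.
\end{proof}

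We choose $D$ for each $\la$ and view it as an invertible operator on
$\bigoplus_\la V(\la)$. In~\cite{FHM} it is called $D^{1/2}$, and a braid
group formula fixes the scalars. Everything below holds for any choice
of them.

\subsection{Exchange relations}

On a bounded module of level $\ell$, define
$E^\pm(z)=E^\pm_<(z)E^\pm_>(z)$ by
\begin{equation*}
E^\pm_<(z)=\exp\Big(\mp\sum_{k>0}\frac{\gamma^{\mp k/2}}{[2k]}a(-k)z^k\Big),
\quad
E^\pm_>(z)=\exp\Big(\pm\sum_{k>0}\frac{\gamma^{\mp k/2}}{[2k]}a(k)z^{-k}\Big).
\end{equation*}

\begin{lem}\label{lem:exch}
On any such module,
\begin{align}
w\,X^\mp(w)E^\pm(z)&=-z\,E^\pm(z)X^\mp(w),\label{eq:ex1}\\
(1-\gamma^{\mp1}z/w)\,X^\pm(w)E^\pm(z)
 &=(1-\gamma^{\mp1}w/z)\,E^\pm(z)X^\pm(w).\label{eq:ex2}
\end{align}
\end{lem}
\begin{proof}
For $\ep,\eta\in\{\pm1\}$ put $c=\gamma^{-(\ep+\eta)/2}$ and
$N=E^\ep_<(z)X^\eta(w)E^\ep_>(z)$. On each vector, the powers of $z$ and
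$w$ in $N$ are bounded below, so $N$ can be multiplied by power series in
$z/w$ or in $w/z$. Exponentiating~\eqref{eq:aX} gives
\begin{equation*}
X^\eta(w)E^\ep(z)=(1-cz/w)^{-\ep\eta}N,\qquad
E^\ep(z)X^\eta(w)=(1-cw/z)^{-\ep\eta}N.
\end{equation*}
Now take $\eta=-\ep$ and $\eta=\ep$.
\end{proof}

\subsection{The components $\Phi^{(\ell)}_0(z)$ and $\Psi^{(\ell)}_\ell(z)$}

We use the coproduct
\begin{equation*}
\Delta(e_i)=e_i\ot t_i+1\ot e_i,\quad
\Delta(f_i)=f_i\ot1+t_i^{-1}\ot f_i,\quad
\Delta(t_i)=t_i\ot t_i.
\end{equation*}
The evaluation module $V^{(\ell)}_z$ has a basis $v_0,\dots,v_\ell$ with
$t_1v_r=t_0^{-1}v_r=q^{\ell-2r}v_r$ and
\begin{equation}\label{eq:ev}
f_1v_r=z^{-1}e_0v_r=[r+1]v_{r+1},\qquad
e_1v_r=zf_0v_r=[\ell-r+1]v_{r-1},
\end{equation}
where $v_{-1}=v_{\ell+1}=0$. Intertwiners of types I and II are
$\uqp(\slth)$-linear maps
\begin{equation*}
\Phi^{(\ell)}(z):V^{(\ell)}_z\ot V(\la)\to V(\sigma\la),\qquad
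\Psi^{(\ell)}(z):V(\la)\ot V^{(\ell)}_z\to V(\sigma\la),
\end{equation*}
understood as formal series in $z^{\pm1/2}$. They are unique up to
normalization~\cite{FR,DJO}. Inserting $v_r$ gives their components
$\Phi^{(\ell)}_r(z)$ and $\Psi^{(\ell)}_r(z)$. Set
\begin{equation*}
\phi^\pm(z)=E^\pm(z)\,D^{\mp1}z^{\mp h_1/2}.
\end{equation*}

\begin{thm}\label{thm:int}
There are intertwiners with $\Phi^{(\ell)}_0(z)=\phi^-(z)$ and
$\Psi^{(\ell)}_\ell(z)=\phi^+(q^2z)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:D}, $K\phi^\pm(z)K^{-1}=\gamma^{\mp1}\phi^\pm(z)$, and
moving $D^{-\ep}z^{-\ep h_1/2}$ to the right of $X^\eta(w)$ produces the
factor $(-w/z)^{\ep\eta}$. So Lemma~\ref{lem:exch} becomes
\begin{gather}
[X^\mp(w),\phi^\pm(z)]=0,\label{eq:ph1}\\
(z-\gamma^{\mp1}w)\,\phi^\pm(z)X^\pm(w)
 +(w-\gamma^{\mp1}z)\,X^\pm(w)\phi^\pm(z)=0.\label{eq:ph2}
\end{gather}

A type I intertwiner is the same as a map $v_r\mapsto\Phi_r$ that is linear
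for the adjoint action
\begin{equation*}
e_i\cdot A=[e_i,A]\,t_i^{-1},\qquad f_i\cdot A=t_i^{-1}[t_if_i,A],\qquad
t_i\cdot A=t_iAt_i^{-1}
\end{equation*}
of $\uqp(\slth)$ on series $A$ with coefficients in
$\Hom(V(\la),V(\sigma\la))$. Let $\phi=\phi^-(z)$. Then
$e_1\cdot\phi=f_0\cdot\phi=0$ by~\eqref{eq:ph1}, and the coefficient of
$w^{-1}$ in~\eqref{eq:ph2} gives
\begin{equation*}
e_0\cdot\phi=\gamma^{-1}x^-(1)\phi-\phi\,x^-(1)
=z\big(x^-(0)\phi-\gamma^{-1}\phi\,x^-(0)\big)=z\,f_1\cdot\phi.
\end{equation*}
As $e_0$ and $f_1$ commute, we may put
\begin{equation*}
\Phi_r=\frac{f_1^r\cdot\phi}{[r]!}=z^{-r}\,\frac{e_0^r\cdot\phi}{[r]!}
\qquad(r\geq0).
\end{equation*}
The series $\phi$ is a highest weight vector of weight $\ell$ for both
$\uq(\mathfrak{sl}_2)$-triples $(e_1,f_1,t_1)$ and $(f_0,e_0,t_0^{-1})$.
Hence the $\Phi_r$ have the right weights and obey~\eqref{eq:ev}, and it
remains to see that $\Phi_{\ell+1}=0$. The first triple preserves degrees.
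So it acts on the finite dimensional space of maps from any one graded
component of $V(\la)$ to any one of $V(\sigma\la)$. In such a space,
$f_1^{\ell+1}$ kills all highest weight vectors of weight $\ell$. Thus
every block of $f_1^{\ell+1}\cdot\phi$ vanishes.

For type II the relevant action is
\begin{equation*}
f_i*A=[f_i,A]\,t_i,\qquad e_i*A=t_i[t_i^{-1}e_i,A],\qquad
t_i*A=t_iAt_i^{-1}.
\end{equation*}
Let $\psi=\phi^+(q^2z)$. Then $f_1*\psi=e_0*\psi=0$ by~\eqref{eq:ph1}, and
the coefficient of $w^0$ in~\eqref{eq:ph2} gives
\begin{equation*}
e_1*\psi=x^+(0)\psi-\gamma^{-1}\psi\,x^+(0)
=q^2z\big(\gamma^{-1}x^+(-1)\psi-\psi\,x^+(-1)\big)=z\,f_0*\psi.
\end{equation*}
The preceding argument, with $e_i\leftrightarrow f_i$ and
$t_i\leftrightarrow t_i^{-1}$, shows that the series
$\Psi_{\ell-r}=e_1^r*\psi/[r]!$ are the components of an intertwiner.
\end{proof}

From here on the intertwiners are normalized as in this theorem.

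%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The spaces $\calV(j)$ ($\ell=2$)}\label{sec:4}

For the rest of the paper, $\ell=2$ and $j\in\{0,1,2\}$ is fixed.

\subsection{Fock spaces and the operators $Y^\pm(z)$}

Let $\Heis'$ be the algebra with generators $b(k)$, $k\in\Z$, in which
$b(0)$ is central and
\begin{equation}\label{eq:bb}
[b(k),b(l)]=\delta_{k+l,0}\,\frac{q^{2k}-1+q^{-2k}}{k}\qquad(k\neq0).
\end{equation}
The Fock module $\calV_p$ is generated by a vector $v(p)$ subject to
$b(0)v(p)=p\,v(p)$ and $b(k)v(p)=0$ for $k>0$. Let
$T:\calV_p\to\calV_{p+1}$ be the bijection that takes $v(p)$ to $v(p+1)$
and commutes with $b(k)$ for $k\neq0$. Put
\begin{equation*}
B^\pm(z)=\exp\Big(\mp\sum_{k>0}q^{\mp k}b(-k)z^k\Big)
         \exp\Big(\pm\sum_{k>0}q^{\mp k}b(k)z^{-k}\Big).
\end{equation*}
With $\la_0=\la_2=2\La_0$ and $\la_1=\La_0+\La_1$, the space and the
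operators of~\cite{FHM} are
\begin{gather*}
\calV(j)=\bigoplus_{n\in\Z}M_n,\qquad
M_n=V(\sigma^n\la_j)\ot\calV_{n-j/2},\\
Y^+(z)=\Psi^{(2)}_2(q^{-2}z)\ot B^+(z)\,T^{-1}z^{-b(0)},\qquad
Y^-(z)=\Phi^{(2)}_0(z)\ot B^-(z)\,T\,z^{b(0)}.
\end{gather*}
We define $d$ on $\calV(j)$ by the tensor product grading, where $b(k)$ has
degree $k$ and, in the summand $V(\la)\ot\calV_p$, the vector $v(p)$ has
degree
\begin{equation*}
-\thalf p^2-\tfrac14\la(h_1)+\tfrac18\,j(4-j).
\end{equation*}
For $j=0,1,2$ this equals $-\lceil p^2/2\rceil$, $-\half(p^2-\frac14)$,
$-\lfloor p^2/2\rfloor$, respectively, as in~\cite{FHM}. It is zero for
$p=-j/2$.

\subsection{The algebra $\calA$ and the operator $\tau$}

The algebra $\calA=\uqp(\slth)\ot\Heis'$ acts on each $M_n$, and does so
irreducibly. Indeed, the $b(k)$ with $k>0$ act on $\calV_p$ as nonzero
multiples of partial derivatives. So a nonzero submodule contains a nonzero
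vector $v\ot v(p)$, and this generates $M_n$.

Extend $\theta$ to $\calA$ by $\theta(b(k))=b(k)-\delta_{k,0}$. On
$\calV(j)$ put
\begin{equation*}
\tau=D\ot T,\qquad h_2=-\thalf h_1-b(0).
\end{equation*}
Then $\tau$ maps $M_n$ bijectively onto $M_{n+1}$, and
\begin{align}
Y^\pm(z)&=E^\pm(z)B^\pm(z)\,\tau^{\mp1}z^{\pm h_2},\label{eq:P1}\\
\tau y\tau^{-1}&=\theta(y)\qquad(y\in\calA),\label{eq:P2}\\
\tau^{-1}d\,\tau&=d+h_2-1.\label{eq:P3}
\end{align}
The first two identities restate Theorem~\ref{thm:int} and
Lemma~\ref{lem:D}. For the third, put $m=\la(h_1)$. By~\eqref{eq:Dd},
$\tau$ changes the degree on $V(\la)\ot\calV_p$ by
\begin{equation*}
-\thalf(h_1+m)-(p+\thalf)-\tfrac14(2-2m)=h_2-1.
\end{equation*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Restriction from $\uq(\spfh)$ to $U_{q_i}(\slth)$}\label{sec:5}

Let $L=L(\La_j)$. We show that $L$ also carries an action of $\calA$ and an
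operator $\tau$ with the three properties just listed.

\begin{lem}\label{lem:res}
For $i=1,2$, the Drinfeld generators of index $i$, with $\gamma^{1/2}$ and
the grading $d$, make $L$ a $U_{q_i}(\slth)$-module. It is a direct sum of
irreducible integrable highest weight modules, of level $2$ if $i=1$ and of
level $1$ if $i=2$.
\end{lem}
\begin{proof}
The relations among these generators include those of $U_{q_i}(\slth)$, and
$\gamma=q_1^2=q_2$. Since $L$ is bounded, Proposition~\ref{pr:cr} applies
once we know that each $x_i^\pm(k)$ is locally nilpotent. Its weight
$\beta$ is a real root, so $s\beta$ is simple for some $s$ in the Weyl
group. If $\mu$ is a weight of $L$ and $n$ is large, then
$s\mu+n\,s\beta\not\leq\La_j$. Hence $\mu+n\beta$ is not a weight of $L$.
\end{proof}

Let $\uq(\slth)$ act on $L$ through the generators of index $1$. Define
operators $b(k)$ on $L$ by
\begin{equation}\label{eq:defb}
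a_2(k)=-\frac{1}{[2]}\big(a_1(k)+[2|k|]\,b(k)\big)\quad(k\neq0),\qquad
h_2=-\thalf h_1-b(0).
\end{equation}

\begin{lem}\label{lem:A}
These operators make $L$ an $\calA$-module.
\end{lem}
\begin{proof}
We have $[a_{11}k]_1+[2][a_{21}k]_2=0$ and $\half a_{11}+a_{21}=0$. So by
\eqref{eq:aa}--\eqref{eq:KX} every $b(k)$ commutes with $\uqp(\slth)$.
Clearly $[b(k),b(l)]=0$ unless $l=-k\neq0$. In that case
\begin{equation*}
[2k]^2\,[b(k),b(-k)]=[2]^2\,[a_2(k),a_2(-k)]-[a_1(k),a_1(-k)]
=\frac{[4k][2k]-[2k]^2}{k},
\end{equation*}
which is~\eqref{eq:bb}.
\end{proof}

\begin{prop}\label{pr:tau}
There is an invertible operator $\tau$ on $L$ for which
\eqref{eq:P1}--\eqref{eq:P3} hold, with $X_2^\pm(z)$ in place of
$Y^\pm(z)$.
\end{prop}
\begin{proof}
Decompose $L$ as in Lemma~\ref{lem:res} with $i=2$, and apply
Proposition~\ref{pr:FJ}, with $q^2$ for $q$, to each summand. This gives an
invertible operator $\tau$ on $L$ that commutes with all $a_2(k)$.
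By~\eqref{eq:defb},
\begin{equation*}
\frac{a_2(\pm k)}{[k]_2}=-\frac{a_1(\pm k)}{[2k]}-b(\pm k)\qquad(k>0).
\end{equation*}
So the product of the two exponentials in Proposition~\ref{pr:FJ} is
$G^\pm(z):=E^\pm(z)B^\pm(z)$, and we have~\eqref{eq:P1}:
\begin{equation}\label{eq:X2}
X_2^\pm(z)=G^\pm(z)\,\tau^{\mp1}z^{\pm h_2}.
\end{equation}

The rest follows by substituting~\eqref{eq:X2} into relations that hold on
$L$ and cancelling. Here an identity $G^\pm(z)\,A\,z^{\pm h_2}=0$ with
$A\in\End L$ implies $A=0$. To see this, apply it to a weight vector, and
note that the left exponential in $G^\pm(z)$ is invertible on $L((z))$ and
the right one on $L[z^{\pm1}]$.

\smallskip\noindent\emph{Cartan elements.}
The $h_i$ commute with $G^-(z)$, so~\eqref{eq:KX} for $X_2^-(z)$ gives
$[h_1,\tau]=2\tau$ and $[h_2,\tau]=-2\tau$. Hence $[b(0),\tau]=\tau$,
and~\eqref{eq:P2} holds for $K$ and $b(0)$.

\smallskip\noindent\emph{Bosons.}
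By~\eqref{eq:aa} and~\eqref{eq:aX}, taking the commutator with $a_1(k)$
multiplies $G^-(z)$ and $X_2^-(z)$ by the same factor
$[2k]\,q^{|k|}z^k/k$. Hence $\tau$ commutes with $a_1(k)$. As it commutes
with $a_2(k)$, it also commutes with $b(k)$ for $k\neq0$.

\smallskip\noindent\emph{Short root currents.}
The current $X_1^\mp(w)$ commutes with $B^\pm(z)$, and
$z^{\pm h_2}X_1^\mp(w)=z\,X_1^\mp(w)z^{\pm h_2}$. Therefore~\eqref{eq:XY}
and~\eqref{eq:ex1} give
\begin{equation*}
0=[X_2^\pm(z),X_1^\mp(w)]
=z\,G^\pm(z)\big(\tau^{\mp1}X_1^\mp(w)+w^{-1}X_1^\mp(w)\,\tau^{\mp1}\big)
z^{\pm h_2}.
\end{equation*}
Cancelling in each coefficient of $w$, we get
$\tau X_1^\pm(w)\tau^{-1}=-w^{\mp1}X_1^\pm(w)$. Thus~\eqref{eq:P2} holds
for all generators of $\calA$.

\smallskip\noindent\emph{Grading.}
We have $[d,X_2^-(z)]=-(z\partial_z+1)X_2^-(z)$ and
$[d,G^-(z)]=-z\partial_zG^-(z)$. Hence $[d,\tau]=\tau(h_2-1)$, which
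is~\eqref{eq:P3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Identification of $\calV(j)$ with $L(\La_j)$}\label{sec:6}

We can now prove the theorem of Feigin, Hong, and Miwa.

\begin{thm}\label{thm:main}
For $j=0,1,2$, the assignments $\gamma^{1/2}\mapsto q$, $q^d\mapsto q^d$
and
\begin{alignat*}{2}
X_1^\pm(z)&\mapsto X^\pm(z),&\qquad X_2^\pm(z)&\mapsto Y^\pm(z),\\
a_1(k)&\mapsto a(k),&
a_2(k)&\mapsto-\frac{1}{[2]}\big(a(k)+[2|k|]\,b(k)\big),\\
K_1&\mapsto K,& K_2&\mapsto(q^{2b(0)}K)^{-1}
\end{alignat*}
define a representation of $\uq(\spfh)$ on $\calV(j)$. It is the
irreducible highest weight module of highest weight $\La_j$, and its
highest weight vector is $v_{\la_j}\ot v(-j/2)$.
\end{thm}
\begin{proof}
Let $u$ be the highest weight vector of $L=L(\La_j)$. It is killed by
$x_1^+(0)$ and, for reasons of degree, by $x_1^-(1)$ and by all $b(k)$ with
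$k>0$. From $h_iu=\delta_{ij}u$ we get $h_1u=\la_j(h_1)u$ and
$b(0)u=-(j/2)u$. So $u$ generates a highest weight $\uq(\slth)$-module of
highest weight $\la_j$. This module is completely reducible by
Lemma~\ref{lem:res}, hence is $V(\la_j)$. By Lemma~\ref{lem:A} there is
then an $\calA$-linear map
\begin{equation*}
\iota:M_0=V(\la_j)\ot\calV_{-j/2}\longrightarrow L,\qquad
v_{\la_j}\ot v(-j/2)\longmapsto u.
\end{equation*}
It preserves degrees, and it is injective because $M_0$ is irreducible.

Since $M_n=\tau^nM_0$, we can extend $\iota$ to $\calV(j)$ by
\begin{equation*}
\iota(\tau^nv)=\tau^n\iota(v)\qquad(v\in M_0,\ n\in\Z),
\end{equation*}
using on the right the operator of Proposition~\ref{pr:tau}. The extension
commutes with $\tau$. As~\eqref{eq:P2} holds on both spaces, for
$y\in\calA$ we have
\begin{equation*}
\iota(y\,\tau^nv)=\iota\big(\tau^n\theta^{-n}(y)v\big)
=\tau^n\theta^{-n}(y)\,\iota(v)=y\,\iota(\tau^nv).
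\end{equation*}
Thus $\iota$ commutes with $\calA$, and in particular with $h_1$ and $h_2$.
In the same way~\eqref{eq:P3} shows that it commutes with $d$. It is
injective, since it is injective on each $M_n$ and the $M_n$ have distinct
eigenvalues of $b(0)$.

By~\eqref{eq:P1} and~\eqref{eq:X2}, $\iota\,Y^\pm(z)=X_2^\pm(z)\,\iota$.
Together with~\eqref{eq:defb}, this shows that $\iota$ carries the operator
assigned to each generator in the theorem to the action of that generator
on $L$. So the image of $\iota$ is a nonzero $\uq(\spfh)$-submodule, and is
therefore all of $L$. Transporting the module structure of $L$ through the
bijection $\iota$ proves the theorem.
\end{proof}

The assignments can be solved for $b(k)$ ($k\neq0$) and $q^{2b(0)}$, and
$L$ is irreducible over $\uqp(\spfh)$. This gives the remaining assertions
of~\cite{FHM} about $\calV(j)$.

\begin{cor}
Let $U'\subset\End\calV(j)$ be generated by $\uqp(\slth)$, the $b(k)$ with
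$k\neq0$, $q^{\pm2b(0)}$, and the coefficients of $Y^\pm(z)$. Then
$\uqp(\spfh)$ maps onto $U'$, and $\calV(j)$ is irreducible over $U'$.
\end{cor}

\begin{rem}
In~\cite{FHM}, $b(0)$ itself is listed as a generator of $U'$. This changes
no invariant subspace, but for surjectivity $b(0)$ has to be read through
its exponential, as $h_1$ is. Indeed, conjugation by
$\Theta=D^2\ot T^{-4}$ fixes $a_i(k)$ and takes $x_i^+(k)$ to $x_i^+(k-2)$.
So $u_n=\Theta^n(v_{\la_j}\ot v(-j/2))$ is killed by $a_i(k)$ for $k>0$ and
by $x_i^+(k)$ for $k>-2n$. Take an element of $\uqp(\spfh)$ of weight and
degree zero, and order its monomials as $x^-$, $a(k<0)$, $K$, $a(k>0)$,
$x^+$. For large $n$ only the monomials in the $K_i$ survive on $u_n$, so
the element acts by a fixed Laurent polynomial in $q^n$. But $b(0)$ acts on
$u_n$ by $-4n-j/2$, so it is not in the image.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
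\end{document}
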